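# Sharp bounds for non-real Galois conjugates of generalized Parry numbers and unimodal growth rates

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A generalized β-transformation is obtained from $x\mapsto\beta x \pmod 1$ by flipping some of its branches. If the orbit of 1 is finite, β is called a *generalized Parry number*. Let $\Omega$ be the set of Galois conjugates of these numbers. Let $\Omega_T$ be Thurston's set [2] of Galois conjugates of the growth rates $e^{h_{\rm top}}$ of post-critically finite (PCF) unimodal maps. Put
$$R=\sup\{|z|:z\in\Omega\setminus\mathbb R\},\qquad R_T=\sup\{|z|:z\in\Omega_T\setminus\mathbb R\}.$$

**Previous results.** Thompson [1] proved that $R_T\le R<2$. He showed that the problem for $\Omega$ is equivalent to one about zeros of power series with coefficients in $[-1,1]$. For such series, the Jensen-type inequality of Beaucoup, Borwein, Boyd and Pinner [5], applied to a conjugate pair of zeros, gives
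$$R_T\le R\le(27/4)^{1/4}=1.611\ldots$$
This is the best rigorous bound I know for either constant. Computations on individual rays in [4] suggest that $R<1.59$. Thompson lists a rigorous optimal bound as an open question, and asks how far apart the outer boundaries of $\overline\Omega$ and $\overline{\Omega_T}$ are.

Tiozzo [6] proved connectivity results for the Thurston set. Later work treats the Master Teapot [7, 8], conjugates for special families of β-maps [9], and non-real zeros of series with restricted coefficients [10, 11]. To my knowledge, none of these papers determines $R$ or $R_T$.

**New results.** For a real vector $p=(p_0,\dots,p_{m-1})$, let $\mathcal F(p)$ be the set of series $\sum b_nt^n$ on $|t|<1$ with $b_n=p_n$ for $n<m$ and $b_n\in[-1,1]$ for $n\ge m$. Define
$$u_n=r^n\sin(\alpha-n\theta),\qquad M_p(r,\theta,\alpha)=\sum_{n<m}p_nu_n-\sum_{n\ge m}|u_n|,$$
$$\rho(p)=\inf\Big\{r\in(0,1):\ \max_\alpha M_p(r,\theta,\alpha)\le0\text{ for some }\theta\in(0^\circ,90^\circ]\Big\}.$$

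**Theorem A.** We have $R=1/\rho(1)$ and
$$1.5732<R<1.5736.$$

**Theorem B.** Let $q=(1,1,-1,1,1,1,1)$. Then $R_T=1/\rho(q)$ and
$$1.2746<R_T<1.2749.$$
The modulus $R_T$ is attained at a point of $\overline{\Omega_T}$ with argument in $[136^\circ,137^\circ]$. This point is a limit of conjugates coming from maps with periodic critical point. Moreover,
$$\overline{\Omega_T}\subset[-\sqrt2,2]\cup\{|z|\le R_T\}.$$

The identity in Theorem A restates Thompson's characterization, and the enclosure is new. In Theorem B both the identity and the enclosure are new. The identity says that an extremal problem over kneading sequences has exactly the same value as an explicit relaxation with interval coefficients. I do not claim a closed form for either constant.

The set $\overline\Omega$ contains the disk $|z|\le\sqrt2$. This follows from [1, Theorem 5.6] and the known fact that every $\lambda$ with $2^{-1/2}<|\lambda|<1$ is a zero of a $\{0,\pm1\}$-series with constant term 1 (see [11, §2.1]). So Theorem B shows that the two outer boundaries are more than $0.139$ apart along every non-real ray.

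**Borrowed ideas.** The use of supporting lines comes from Solomyak [3] and from [4]. The factorization (6) below is the one used in [3] and [1]. The construction in §6.2 follows Tiozzo [6] and uses an irreducibility criterion that he credits to Poonen.

**Numerics.** The proofs use finitely many evaluations of explicit functions, all listed below. Table entries are lower bounds. Truncating the series at $n=30$ in Table 1, and at $n=55$ in Table 3, causes an error below $10^{-5}$. Angles are displayed in degrees, but derivatives and lengths of angular intervals are taken in radians.

## 2. Tools

For $f=\sum b_nt^n\in\mathcal F(p)$ and $\lambda=re^{i\theta}$,
$$\operatorname{Im}\big(e^{i\alpha}\overline{f(\lambda)}\big)=\sum_n b_nu_n=M_p(r,\theta,\alpha)+\sum_{n\ge m}\big(|u_n|+b_nu_n\big).\tag{1}$$
Every term of the last sum is non-negative.

**Lemma 1.**

(a) The point $re^{i\theta}$ is a zero of some $f\in\mathcal F(p)$ if and only if $M_p(r,\theta,\alpha)\le0$ for all α. Thus $\rho(p)$ is the infimum of the moduli of such zeros with argument in $(0^\circ,90^\circ]$.

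(b) Suppose that $M_p(r,\theta,\alpha)>0$ and that $\sum_{n\le j}p_nu_n\ge0$ for all $j\le m-2$. Then no $f\in\mathcal F(p)$ vanishes at $se^{i\theta}$ for any $0<s\le r$.

*Proof.* (a) The set $\{f(re^{i\theta}):f\in\mathcal F(p)\}$ is compact and convex. By (1), $M_p$ is the minimum on this set of the linear functional $w\mapsto\operatorname{Im}(e^{i\alpha}\bar w)$. Apply the separation theorem.

(b) The partial sums $V_j=\sum_{n\le j}b_nu_n$ are non-negative, and $V_j\ge M_p>0$ for $j\ge m-1$. Hence $\sum b_nu_ny^n=(1-y)\sum V_jy^j>0$ for $0<y<1$. Take $y=s/r$. The case $s=r$ follows from (1). ∎

We write $F''\le K$ to mean that $F(x)-Kx^2/2$ is concave.

**Lemma 2.** Let $F''\le K$ on $[a,a+\ell]$, where $K\ge0$. Suppose that $F(a)\ge A>0$ and $F(a+\ell)\ge B>0$. If
$$\sqrt A+\sqrt B>\ell\sqrt{K/2},\tag{2}$$
then $F>0$ on the whole interval.

*Proof.* For $0<s<1$, concavity gives
$$F(a+s\ell)\ge(1-s)A+sB-\tfrac12K\ell^2s(1-s).\tag{3}$$
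Divide by $s(1-s)$ and use $A/s+B/(1-s)\ge(\sqrt A+\sqrt B)^2$. ∎

**Lemma 3.** Let $p_0=1$ and $|p_n|\le1$. Let $\alpha=k\theta+\delta$, and suppose that $\sin\alpha\ge\sigma$ on an interval of θ. On that interval,
$$\frac{d^2}{d\theta^2}M_p(r,\theta,k\theta+\delta)\le\frac{r(1+r)}{(1-r)^3}-\frac{2kr}{(1-r)^2}+k^2\Big(\frac r{1-r}-\sigma\Big).\tag{4}$$

*Proof.* We have $u_0''\le-k^2\sigma$. For $n\ge1$, both $u_n$ and $-u_n$ have second derivative at most $(n-k)^2r^n$. The same bound therefore holds for $p_nu_n$ and for $-|u_n|=\min(u_n,-u_n)$. Sum over $n$. ∎

For $0^\circ<\theta<180^\circ$, put
$$c=2\cos\theta,\qquad U_n=\frac{\sin n\theta}{\sin\theta},\qquad g=\sum_{n\ge1}r^n|U_n|,\qquad\Delta=(1+r)^2-rc^2=|1-re^{2i\theta}|^2.$$
Then $U_0=0$, $U_1=1$ and $U_{n+1}=cU_n-U_{n-1}$. If $\alpha=k\theta$, then $u_n/\sin\theta=r^nU_{k-n}$.

**Lemma 4.** Let $\kappa=(1+r)/(1-r)$. Then $g\le r/(1-r)^2$, and also
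$$g\le\Gamma(c):=r+r^2\sqrt{\frac{\kappa r+c^2}{(1-r)\Delta}}.$$
The function Γ is even and convex on $[-2,2]$.

*Proof.* The first bound follows from $|U_n|\le n$. Summing geometric series gives $\sum_{n\ge1}r^nU_n^2=\kappa r/\Delta$, so
$$\sum_{n\ge2}r^nU_n^2=r^2(\kappa r+c^2)/\Delta.$$
The second bound follows by applying Cauchy–Schwarz to the terms of $g$ with $n\ge2$.

On $[0,2]$, both $\sqrt{\kappa r+c^2}$ and $\Delta^{-1/2}$ are positive, increasing and convex. Hence so is their product, and its even extension is convex. ∎

## 3. Proof of Theorem A

By [1, Theorem 5.6], a non-real $z$ with $|z|>1$ lies in $\overline\Omega$ if and only if $1/z$ is a zero of a function in $\mathcal F(1)$. These zeros form a set that is symmetric in both axes, so $R=1/\rho(1)$. It suffices to prove
$$0.6355\le\rho(1)<0.63564.$$

**Lower bound on $\rho(1)$.** Fix $r=0.6355$ and write $M=M_{(1)}$. By Lemma 1(b), it is enough to find, for each $\theta\in(0^\circ,90^\circ]$, an α with $M>0$.

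- For $0\le c\le1$, take $\alpha=\theta$. Then $M/\sin\theta=1-rg\ge1-r\Gamma(1)>0.01$.
- For $1.4\le c\le1.82$, take $\alpha=2\theta$. Then $M/\sin\theta\ge c-r-r^2\Gamma(c)$. This function is concave, and its endpoint values exceed $0.01$ and $0.03$.
- For $1.82\le c\le1.98$, take $\alpha=3\theta$. Then $M/\sin\theta\ge c^2-1-rc-r^2-r^3\Gamma(c)$. The endpoint values exceed $0.02$ and $0.05$, and Lemma 2 applies with $K=2$.
- For $1.98\le c<2$, take $\alpha=3\theta$ again. Here $c^2-1-rc-r^2>1.25>r^4/(1-r)^2\ge r^3g$.

The range $45^\circ\le\theta\le60^\circ$ remains. It is covered by Table 1, where $K$ is an upper bound for the right side of (4).

**Table 1** ($r=0.6355$, $p=(1)$).

| θ | α | $M$ at left end | $M$ at right end | $K$ |
|---|---|---|---|---|
| [45°, 48.5°] | 2θ | 0.051 | 0.0009 | 6 |
| [48.5°, 49°] | 9θ − 360° | 0.0028 | 0.0029 | 0 |
| [49°, 53.4°] | 5θ − 180° | 0.0013 | 0.0004 | 0 |
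| [53.4°, 54.5°] | 8θ − 360° | 0.0003 | 0.0007 | 0 |
| [54.5°, 60°] | 60° | 0.0012 | 0.096 | 22 |

The two smallest values occur at $\theta=53.4^\circ$. They are $M\approx0.99863-0.99814$ for $\alpha=87^\circ$ and $M\approx0.92186-0.92150$ for $\alpha=67.2^\circ$. Every row satisfies (2), so $\rho(1)\ge0.6355$.

**Upper bound on $\rho(1)$.** Let
$$Q_1(t)=1-t+t^2+t^3+t^4-t^5-t^6-t^7-t^8+t^9+2t^{10}.$$
The series $Q_1(t)/(1+t^{10})$ has coefficients $\pm1$, so it lies in $\mathcal F(1)$. At $t_1=0.3788+0.5104i$ we have $|Q_1(t_1)|<1.3\cdot10^{-4}$ and $|Q_1'(t_1)|>4.6$. Also $|Q_1''|\le420$ on the unit disk. By Rouché's theorem, $Q_1$ has a zero within $3\cdot10^{-5}$ of $t_1$. Since $|t_1|<0.63561$, we get $\rho(1)<0.63564$. ∎

## 4. Series beginning with $1+t-t^2$

**Proposition 5.** Let $f=\sum b_nt^n\in\mathcal F(1,1,-1)$. Suppose that $f$ has a zero λ with $|\lambda|\le0.78455$, whose argument $\theta\in(0^\circ,180^\circ)$ satisfies $c=2\cos\theta\ge-0.9$. Then
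$$0.7844\le|\lambda|\le0.78455,\qquad43^\circ\le\theta\le44^\circ.\tag{5}$$
Moreover, $b_3,b_4,b_5,b_6>0$ and $b_7,b_8<0$.

*Proof.* Write $M=M_{(1,1,-1)}$. Every α chosen below satisfies $u_0\ge0$ and $u_0+u_1\ge0$. So Lemma 1(b) applies whenever $M>0$.

*Step 1: θ outside $(36^\circ,60^\circ)$.* Take $r=0.785$ and put
$$L_k(c)=U_k+rU_{k-1}-\sum_{n=2}^{k-1}r^nU_{k-n}.$$
In the rows of Table 2 with $\alpha=k\theta$ we have $U_0,\dots,U_k\ge0$, so $M/\sin\theta=L_k-r^kg$. In the first row, $M/\sin\theta=1-c^2-rc+r^2-r^3g$.

Lemma 4 gives the listed lower bounds $F(c)$ for $M/\sin\theta$. Since Γ is convex, $F''\le K$ holds whenever $K$ bounds the second derivative of the polynomial part of $F$.

**Table 2** ($r=0.785$).

| $c$ | α | $F(c)$ | left end | right end | $K$ |
|---|---|---|---|---|---|
| [−0.9, 0.27] | 3θ − 180° | $1-c^2-rc+r^2-r^3\Gamma$ | 0.04 | 0.01 | 0 |
| [1.6, 1.8] | 3θ | $L_3-r^3\Gamma$ | 0.03 | 0.15 | 2 |
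| [1.8, 1.95] | 4θ | $L_4-r^4\Gamma$ | 0.13 | 0.11 | 14 |
| [1.95, 1.98] | 5θ | $L_5-r^5\Gamma$ | 0.68 | 0.33 | 51 |
| [1.98, 2] | 6θ | $L_6-r^7/(1-r)^2$ | 0.15 | 0.97 | 145 |

Every row satisfies (2).

For $0.27\le c\le1$, take $\alpha=90^\circ$. Then
$$u_0+u_1-u_2=1+r^2+\tfrac12rc-\tfrac12r^2c^2>1.699,$$
by concavity and evaluation at the endpoints. Cauchy–Schwarz and $\Delta\ge(1+r)^2-r$ give
$$\sum_{n\ge3}r^n|\cos n\theta|\le r^3\sqrt{\frac1{2(1-r)}\Big(\frac1{1-r}+\frac1{\sqrt\Delta}\Big)}<1.698.$$
So $M>0$ here too. We conclude that $36^\circ<\theta<60^\circ$.

*Step 2: $36^\circ\le\theta\le60^\circ$.* In Table 3, $K$ comes from (4).

**Table 3** ($r=0.7844$, $p=(1,1,-1)$).

| θ | α | $M$ at left end | $M$ at right end | $K$ |
|---|---|---|---|---|
| [36°, 40°] | 3θ | 0.149 | 0.028 | 64 |
| [40°, 42°] | 7θ − 180° | 0.058 | 0.032 | 37 |
| [42°, 43°] | 11θ − 360° | 0.026 | 0.013 | 98 |
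| [43°, 43.6°] | 105° | 0.011 | 0.0004 | 140 |
| [43.6°, 45°] | 90° | 0.0016 | 0.058 | 140 |
| [45°, 48°] | 6θ − 180° | 0.058 | 0.031 | 34 |
| [48°, 50°] | 2θ | 0.019 | 0.023 | 83 |
| [50°, 54°] | 3θ − 60° | 0.044 | 0.063 | 63 |
| [54°, 60°] | 5θ − 180° | 0.133 | 0.103 | 41 |

The two smallest values occur at $\theta=43.6^\circ$. They are $M\approx1.46653-1.46606$ for $\alpha=105^\circ$ and $M\approx1.53798-1.53633$ for $\alpha=90^\circ$. Every row satisfies (2), so $|\lambda|>0.7844$.

All rows except the fourth and fifth still satisfy (2) after $0.004$ is subtracted from both endpoint values. So $M>0.004$ on those rows. On the fifth row, (3) gives $M\ge0.0016+0.014s$. This exceeds $0.004$ when $s\ge2/7$, that is, when $\theta\ge44^\circ$.

For $r\le0.785$, the function $M$ is Lipschitz in $r$ with constant $(1-0.785)^{-2}<22$. Replacing $r=0.7844$ by $r=|\lambda|$ therefore changes $M$ by less than $0.004$. Since $M(|\lambda|,\theta,\alpha)\le0$ by Lemma 1(a), we obtain (5).

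*Step 3: the coefficients.* Take $r=|\lambda|$, and take α from the fourth or fifth row, whichever contains θ. Then $M>-0.004$, so (1) gives
$$|u_n|+b_nu_n<0.004\qquad(n\ge3).$$
For $3\le n\le6$ we have $n\theta-\alpha\in[24^\circ,174^\circ]$. Hence $u_n<-0.02$, which forces $b_n>0$. For $n=7,8$ we have $n\theta-\alpha\in[196^\circ,262^\circ]$. Hence $u_n>0.02$, which forces $b_n<0$. ∎

**Corollary 6.** We have $0.7844\le\rho(q)<0.78455$. Some $f\in\mathcal F(q)$ has a zero of modulus $\rho(q)$ satisfying (5).

*Proof.* The class $\mathcal F(q)$ contains
$$1+t-t^2+\frac{t^3+t^4+t^5+t^6}{1+t^4}=\frac{Q_0(t)}{1+t^4},\qquad Q_0(t)=1+t-t^2+t^3+2t^4+2t^5.$$
At $t_0=0.56816+0.54101i$ we have $|Q_0(t_0)|<4\cdot10^{-5}$ and $|Q_0'(t_0)|>7.5$. Also $|Q_0''|\le72$ on the unit disk. By Rouché's theorem, $Q_0$ has a zero within $10^{-5}$ of $t_0$. Since $|t_0|<0.78454$, we get $\rho(q)<0.78455$.

The remaining claims follow from Proposition 5 and the compactness of $\mathcal F(q)$ and of the region (5). ∎

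## 5. The upper bound in Theorem B

Let $T_\beta(x)=1-\beta|x|$ on $[-1,1]$, where $1<\beta\le2$. By the Milnor–Thurston semiconjugacy ([12]; see [1, §6]), the growth rates greater than 1 of PCF unimodal maps are exactly the β for which the $T_\beta$-orbit of 0 is finite. Fix such a β.

With the convention $\operatorname{sgn}0=1$, define
$$x_0=a_0=1,\qquad a_{n+1}=-\operatorname{sgn}x_n,\qquad x_{n+1}=\beta x_n+a_{n+1}.$$
Then $|x_n|=|T_\beta^n(1)|\le1$, so the $x_n$ take finitely many values. The recursion gives
$$D(t):=\sum a_nt^n=(1-\beta t)E(t),\qquad E(t):=\sum x_nt^n.\tag{6}$$
Note that $a_1=a_2=-1$, $x_1=\beta-1$ and $x_2=\beta^2-\beta-1$.

Let $z$ be a conjugate of β with $|z|>1$. The field embedding $\beta\mapsto z$ sends $x_n$ to $z^n\sum_{j\le n}a_jz^{-j}$. These numbers are bounded, so $D(1/z)=0$. It follows that $|z|\le2$. Moreover,
$$D(-s)\ge1+s-\frac{s^2}{1-s}=\frac{1-2s^2}{1-s}\qquad(0<s<1),$$
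so every real conjugate lies in $[-\sqrt2,2]$.

Proposition 5 applies to $D(-t)$, but it leaves out a sector about the positive real axis for $D$. There we need more information from the dynamics. Let $\tau=(1+\sqrt5)/2$.

**Proposition 7.** If $\beta>\sqrt2$, then $D$ has no zero $se^{i\theta}$ with $0<s\le0.785$ and $0.9\le c=2\cos\theta<2$.

*Proof.* We may assume $\theta\in(0^\circ,90^\circ)$. Put $r=0.785$. By (6), $D$ and $E$ have the same non-real zeros. In each range of $c$ we apply Lemma 1(b).

*Case I: $\beta\ge\tau$.* Here $x_1>0.618$, $x_2\ge0$ and $a_3=-1$.

For $0.9\le c\le1.6$, use $D\in\mathcal F(p)$ with $p=(1,-1,-1,-1)$, and take $\alpha=\theta$. The numbers $p_nu_n/\sin\theta$ are $1,0,r^2,r^3c$, which are non-negative. Also $\sum_{n\ge4}|u_n|/\sin\theta=r(g-r-r^2c)$. Hence
$$M_p/\sin\theta\ge1+2r^2+2r^3c-r\Gamma(c).$$
The right side is concave, and its endpoint values exceed $0.71$ and $0.26$.

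For $c\ge1.6$, use $E\in\mathcal F(1,x_1,x_2)$, and take $\alpha=k\theta$ from Table 2. Then $u_0,u_1,u_2\ge0$. Since $U_{k-1}\le2U_{k-2}$, we have $u_1\le2u_2/r$. Therefore
$$M_{(1,x_1,x_2)}-M_{(1,1,-1)}\ge u_2-0.382\,u_1\ge0.$$
Table 2 gives $M_{(1,1,-1)}>0$, which settles this range.

*Case II: $\sqrt2<\beta<\tau$.* Here $x_2<0$ and $x_3=(\beta-1)^2(\beta+1)>\sqrt2-1$. So $a_3=1$ and $a_4=-1$.

No three consecutive $a_n$ are equal. Indeed, if $x_n,x_{n+1}\ge0$, then $x_{n+2}=\beta^2x_n-\beta-1\le x_2<0$. Similarly, if $x_n,x_{n+1}<0$, then $x_{n+2}\ge-x_2>0$. Consequently
$$(1+t+t^2)D(t)\in\mathcal F(p),\qquad p=(1,0,-1,-1,-1).$$

For $0.9\le c\le1.8$, use this series and take $\alpha=2\theta$. The numbers $p_nu_n/\sin\theta$ are $c,0,0,r^3,r^4c$, which are non-negative. Also $\sum_{n\ge5}|u_n|/\sin\theta=r^2(g-r-r^2c)$. Hence
$$M_p/\sin\theta\ge c+2r^3+2r^4c-r^2\Gamma(c).$$
The right side is concave, and its endpoint values exceed $0.67$ and $0.45$.

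For $c\ge1.8$, use $E\in\mathcal F(1,x_1,x_2,x_3)$, and take $\alpha=k\theta$ from Table 2 with $k\ge4$. In these rows $(k-1)\theta<90^\circ$, so $u_0\ge0$ and $u_1\ge u_2\ge u_3\ge0$. Since $x_1>0$ and $x_1+x_2=\beta^2-2>0$, the partial sums required in Lemma 1(b) are non-negative. Next,
$$U_{k-1}-rU_{k-2}=(c-r)U_{k-2}-U_{k-3}\le(3-2r)U_{k-3}.$$
This gives $u_1-u_2\le(3-2r)r^{-2}u_3\le2.33\,u_3$. Because $2.33<1+\sqrt2$,
$$\begin{aligned}M_{(1,x_1,x_2,x_3)}-M_{(1,1,-1)}&=(\beta-2)u_1+(\beta^2-\beta)u_2+(1+x_3)u_3\\&\ge\sqrt2\,u_3-(2-\sqrt2)(u_1-u_2)\ \ge\ 0.\end{aligned}$$
Table 2 again finishes the proof. ∎

**Proof that $R_T\le1/\rho(q)$.** Let $z$ be a non-real conjugate of β.

First suppose that $\beta>\sqrt2$, and assume for contradiction that $|z|>1/\rho(q)$. After complex conjugation if necessary, $\lambda=-1/z$ lies in the upper half-plane. It is a zero of $f(t)=D(-t)\in\mathcal F(1,1,-1)$, and $|\lambda|<\rho(q)<0.78455$.

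By Proposition 7, $2\cos(\arg\lambda)>-0.9$. Proposition 5 then shows that $\arg\lambda\in[43^\circ,44^\circ]$ and that the coefficients $b_3,\dots,b_6$ of $f$ are positive. These coefficients are $\pm1$, so $f\in\mathcal F(q)$. This contradicts $|\lambda|<\rho(q)$.

Now suppose that $\beta\le\sqrt2$. For $|y|\le1$,
$$T_\beta^2\big((1-\beta)y\big)=(1-\beta)\,T_{\beta^2}(y).$$
So $T_{\beta^2}$ is also PCF. The number $z^2$ is a conjugate of $\beta^2$, and it is either non-real or negative. Induction on the number of squarings needed to move β into $(\sqrt2,2]$ gives $|z|^2\le\max(1/\rho(q),\sqrt2)=\sqrt2$. Hence $|z|\le2^{1/4}<1/\rho(q)$. ∎

## 6. Sharpness in Theorem B

Let $f=\sum b_nt^n\in\mathcal F(q)$ and $\lambda=re^{i\theta}$, with $r=\rho(q)$, be the extremal pair from Corollary 6. We show that $f(-t)$ is a limit of irreducible polynomials coming from tent maps.

### 6.1. The extremal series

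**Lemma 8.** Every $b_n$ equals $\pm1$.

*Proof.* For $j=1,2$, put $A_j=\sum_{n\ge0}(7-n)^jb_n\lambda^n$. We first show that $A_1\ne0$ and $\operatorname{Re}(A_2/A_1)>0$.

The terms with $n\le6$ contribute $B_j(\lambda)$, where
$$B_1(t)=7+6t-5t^2+4t^3+3t^4+2t^5+t^6,$$
$$B_2(t)=49+36t-25t^2+16t^3+9t^4+4t^5+t^6.$$
We use three estimates.

- At the point $t_0$ of Corollary 6, $B_1(t_0)$ is within $0.01$ of $7.36+1.15i$, and $B_2(t_0)$ is within $0.01$ of $59.29+9.33i$.
- By (5), $|\lambda-t_0|<0.01$. On $|t|\le0.785$ we have $|B_1'|<33$ and $|B_2'|<132$.
- The terms with $n\ge7$ contribute at most $r^8/(1-r)^2<3.13$ in modulus to $A_1$, and at most $r^8(1+r)/(1-r)^3<26$ to $A_2$.

Together these give
$$|A_1-(7.36+1.15i)|<3.5,\qquad|A_2-(59.29+9.33i)|<28.$$
Both disks lie in the open sector $|\arg w|<45^\circ$, which proves the claim.

Now suppose that $|b_k|<1$ for some $k$. Necessarily $k\ge7$. Put $h(w)=f(\lambda e^w)(\lambda e^w)^{-k}$. Since $f(\lambda)=0$,
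$$h(0)=0,\qquad h'(0)=-\lambda^{-k}A_1\ne0,\qquad h''(0)=\lambda^{-k}\big(A_2+2(k-7)A_1\big).$$
Let $w(s)$ be the local inverse of $h$, with $w(0)=0$. For small real $s$, the series $f(t)-st^k$ lies in $\mathcal F(q)$ and vanishes at $\lambda e^{w(s)}$.

By the minimality of $|\lambda|$, the function $\operatorname{Re}w(s)$ has a local minimum at $s=0$. So $w'(0)=iy$ with $y$ real and non-zero. Differentiating $h(w(s))=s$ twice then gives
$$\operatorname{Re}w''(0)=-y^2\big(\operatorname{Re}(A_2/A_1)+2(k-7)\big)<0.$$
This is impossible at a local minimum. ∎

**Lemma 9.** Put $\varepsilon_n=(-1)^nb_n$. Then
$$(\varepsilon_0,\dots,\varepsilon_8)=(1,-1,-1,-1,1,-1,1,1,-1),$$
and no three consecutive terms of $\varepsilon_2,\varepsilon_3,\dots$ are equal.

*Proof.* Proposition 5 and Lemma 8 give $b_7=b_8=-1$. This proves the displayed formula and settles the triples starting at $n=2,\dots,6$.

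We have $\max_\alpha M_q(r,\theta,\alpha)=0$. Indeed, the maximum is at most 0 by Lemma 1(a). If it were negative, it would remain negative for a slightly smaller $r$, contrary to the definition of $\rho(q)$.

Choose α with $M_q(r,\theta,\alpha)=0$. By (1), $b_nu_n=-|u_n|$ for all $n\ge7$. Suppose that $\varepsilon_n=\varepsilon_{n+1}=\varepsilon_{n+2}$ for some $n\ge7$, so that $b_n=-b_{n+1}=b_{n+2}$. Multiplying the identity $u_{n+2}-rc\,u_{n+1}+r^2u_n=0$ by $-b_n$ gives
$$|u_{n+2}|+rc\,|u_{n+1}|+r^2|u_n|=0.$$
Since $c>0$, this forces $u_n=u_{n+1}=0$. That is impossible because $\sin\theta\ne0$. ∎

### 6.2. Realization by tent maps

Let $N=2^\nu-1$ with ν large. Define $P_N(t)=\sum_{n=0}^Ne_nt^n$ as follows. Put $e_n=\varepsilon_n$ for $n\le N-2$ and $e_{N-1}=-e_{N-2}$. Choose $e_N=\pm1$ so that $P_N(1)\equiv2\pmod4$. This is possible because the two choices give even values that differ by 2. By Lemma 9, no three consecutive terms of $e_2,\dots,e_N$ are equal.

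*Irreducibility* (as in [6, Lemma 4.1]). Let $P_N^*(x)=x^NP_N(1/x)$. Modulo 2,
$$P_N^*(x)\equiv\frac{x^{N+1}-1}{x-1}\equiv(x-1)^N.$$
Also $P_N^*(1)\equiv2\pmod4$. So $P_N^*(x+1)$ is Eisenstein at 2, and $P_N^*$ is irreducible.

*A sign property.* For $1\le n\le N$ and $0<s\le1/\tau$,
$$e_n\sum_{j=n}^Ne_js^j\ge0.\tag{7}$$
To see this, split the sequence $(e_ne_j)_{j=n}^N$ into blocks, each consisting of one $+1$ followed by at most two $-1$'s. A block starting at index $j$ contributes at least $s^j(1-s-s^2)\ge0$.

*The slope.* We have $P_N(1/2)>0$. Since $1-\tau^{-1}-\tau^{-2}=0$ and $e_3=-1$, inequality (7) with $n=3$ gives $P_N(1/\tau)\le0$. Hence $P_N(1/\beta)=0$ for some $\beta=\beta_N\in[\tau,2)$, and $P_N^*$ is the minimal polynomial of β.

*The critical orbit.* Put
$$y_n=\beta^n\sum_{j\le n}e_j\beta^{-j}=-\beta^n\sum_{j=n+1}^Ne_j\beta^{-j}.$$
Then $y_0=1$, $y_N=0$ and $y_{n+1}=\beta y_n+e_{n+1}$. By (7), $e_{n+1}y_n\le0$, so
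$$e_{n+1}y_{n+1}=1-\beta|y_n|=T_\beta(y_n).$$
Since $T_\beta$ is even, $|y_n|=|T_\beta^n(1)|$ for all $n\le N$. In particular $T_\beta^{N+1}(0)=0$. Thus $T_\beta$ has a periodic critical point and growth rate β, and every root of $P_N^*$ lies in $\Omega_T$.

*The limit.* As $N\to\infty$, $P_N(t)\to f(-t)$ locally uniformly in the unit disk. By Hurwitz's theorem, there are zeros of $P_N$ converging to $-\lambda$. Hence $-1/\lambda\in\overline{\Omega_T}$.

This point has modulus $1/\rho(q)$, and by (5) its argument lies in $[136^\circ,137^\circ]$. So $R_T\ge1/\rho(q)$. Together with §5 and Corollary 6, this proves Theorem B. ∎
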